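\documentclass[aps,pra,onecolumn,10pt,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Noise Limits on Diabatic Quantum Annealing Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that dissipation removes much of the advantage of diabatic quantum annealing, but they leave open whether a better schedule or catalyst could restore it. In this paper, we determine the best ground-state fidelity that any such protocol can reach, to leading order in the noise. For $N$ spins flipped with amplitude at most $\Gamma$ and dephased at rate $\gamma$, it equals $\exp[-N(\pi/8+o(1))\gamma/\Gamma]$. For a gain-and-loss bath with total rate $\gamma_1$ and bias $b$, it equals $\exp[-N(3\pi/32+b\bar z/4+o(1))\gamma_1/\Gamma]$, where $\bar z$ is the magnetization of the solution. The corrections are uniform in $N$, and the bounds hold for all annealing times and for diagonal interactions of any range and strength. We also prove that dephasing leaves a finite density of wrong spins, and that protocols opening with a slow sweep suffer a further loss that grows with the sweep time.
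\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum annealing (QA) encodes the solution of a combinatorial problem in the ground state of an Ising Hamiltonian and reaches it by switching off a transverse field~\cite{kadowaki,albash}. Adiabatic evolution guarantees success, but small spectral gaps can make it far slower than the coherence time of a device.

Diabatic quantum annealing (DQA) shortens the evolution by allowing the system to visit excited states~\cite{crosson}. In nonstoquastic DQA (NS-DQA), a catalyst opens a second avoided crossing that compensates for the first~\cite{feinstein}. In the sweep-quench-sweep (SQS) protocol, a quench redistributes the populations before the small gap is met~\cite{lukin}.

Salatino \textit{et al.}~\cite{salatino} simulated both protocols on small instances of the maximum weighted independent set (MWIS) problem. They found that local dephasing and gain-and-loss baths strongly reduce the diabatic advantage. Werner \textit{et al.}~\cite{werner} later showed that schedules based on Landau-Zener-St\"uckelberg interference also depend on coherence. A competition between noise and nonadiabatic errors is familiar from solvable chains as well~\cite{keck,arceci}. All these studies concern particular schedules, so they cannot tell how much of the loss is avoidable.

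The general bounds known to us do not settle the question. The entropic bounds of Stilck Fran\c{c}a and Garc\'ia-Patr\'on~\cite{franca} and of De Palma \textit{et al.}~\cite{depalma}, the closest rigorous results, rely on contraction toward a unique fixed point of the noise. They constrain long evolutions, and they do not cover pure dephasing, which leaves every candidate solution invariant. Indeed, dephasing permits long computations if gates are unrestricted~\cite{benor}. The infidelity bound of Kobayashi and Yamamoto~\cite{kobayashi} allows arbitrary bounded controls, but it vanishes when the target is an eigenstate of the Lindblad operators, as it is under dephasing. Speed limits for closed~\cite{pintos} and open~\cite{larsen} annealers bound the duration of a protocol rather than its best fidelity.

In this paper, we optimize over all schedules, annealing times, diagonal Hamiltonians and few-body catalysts at once. For both baths of Ref.~\cite{salatino}, we prove that the optimal fidelity is exponentially small in the system size, and we find the exponent to leading order in the noise, including its constant. It coincides with that of independent spins rotated at full speed. To this order, entanglement and coherent error correction bring no gain, even when the number of errors per run is large. All results are analytical.

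The paper proceeds as follows. Sec.~\ref{sec:basics} defines the class of protocols and Sec.~\ref{sec:model} the optimization problem. Sec.~\ref{sec:unitary} describes a reference protocol that is perfect without noise. Sec.~\ref{sec:dissipative} presents the bounds for the two baths, and Sec.~\ref{sec:conclusions} discusses their scope. The proofs are given in the Appendices.

\section{Quantum annealing and diabatic protocols}
\label{sec:basics}

\subsection{Sweeps, catalysts and quenches}

We set $\hbar=1$. The system starts in $\ket{+}^{\otimes N}$, the ground state of $H_x=-\sum_i\sigma_i^x$, and evolves under
\begin{equation}\label{eq:dqa}
H(t)=A(t)H_x+B(t)H_z+C(t)H_c ,
\end{equation}
where $H_z$ is diagonal in the computational basis. Standard QA has $B=1-A=t/T$ and $C=0$. NS-DQA adds $H_c=j_{xx}\sigma_i^x\sigma_j^x$ on one pair of spins, with $C=AB$. SQS has $C=0$ and interrupts the sweep at a time $t_\text{q}$, holding $B=1-A$ at a value $B_\text{q}\in[0,1]$ for a while before resuming.

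\subsection{Admissible protocols}

Any Hamiltonian can be sorted according to the spins that its terms flip,
\begin{equation}\label{eq:class}
H(t)=D(t)+\sum_{Q\neq\emptyset}h_Q(t).
\end{equation}
Here $D$ is diagonal, and the Hermitian operator $h_Q$ anticommutes with $\sigma_i^z$ for $i\in Q$ and commutes with it otherwise. We call a piecewise continuous $H(t)$ a \emph{$(k,\Gamma)$-protocol} if, at all times,
\begin{equation}\label{eq:gamma}
h_Q=0\quad\text{for }|Q|>k,\qquad \sum_{Q\ni i}\|h_Q\|\le\Gamma\quad\text{for all }i.
\end{equation}
Neither $D(t)$ nor the duration is restricted, and the amplitude of a flip may depend on the values of all other spins.

QA and SQS are $(1,1)$-protocols, and NS-DQA is a $(2,1+|j_{xx}|/4)$-protocol. The class also contains pauses, bang-bang schedules, diagonal catalysts, extensive $XX$ catalysts, and few-body counterdiabatic terms of bounded strength.

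\section{Model}
\label{sec:model}

Let $x_i=(1+\sigma_i^z)/2$ indicate whether vertex $i$ of a graph with edge set $E$ is selected. Up to a constant, the MWIS Hamiltonian of Refs.~\cite{feinstein,salatino} is
\begin{equation}\label{eq:mwis}
H_z=4j_{zz}\sum_{(i,j)\in E}x_ix_j-4\sum_i\omega_ix_i ,
\end{equation}
with vertex weights $\omega_i$ and penalty $j_{zz}$. We denote the solution by $z\in\{\pm1\}^N$ and its magnetization by $\bar z=\sum_iz_i/N$. The instances of Ref.~\cite{salatino} are complete bipartite graphs with $j_{zz}=\mathcal O(1/N)$ and $\bar z=-1/N$. Our bounds do not use the form of $H_z$, so they apply to any classical cost function.

The figure of merit is the fidelity $F=\braket{z|\rho(T)|z}$ of the final state. We write $F_\text{opt}$ for its supremum over all $(k,\Gamma)$-protocols and all durations.

\section{Unitary dynamics}
\label{sec:unitary}

Without noise, $F_\text{opt}=1$. The reference protocol
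\begin{equation}\label{eq:ref}
H_\text{ref}=-\Gamma\sum_iz_i\sigma_i^y
\end{equation}
gives $z_i\braket{\sigma_i^z}=\sin2\Gamma t$, and thus reaches the solution at $t=\pi/(4\Gamma)$. It requires knowing $z$, so it is a benchmark and not an algorithm.

The benchmark is also accessible with only $H_x$ and $H_z$, by the incommensurate-phase argument of Ref.~\cite{lloyd}. Suppose that $j_{zz},\omega_1,\dots,\omega_N$ are rationally independent. By Kronecker's theorem, there are $\tau>0$ for which $4\tau j_{zz}$ is arbitrarily close to $0$, and each $4\tau\omega_i$ to any prescribed angle, modulo $2\pi$. A short, strong pulse $e^{-i\tau H_z}$ can therefore turn each spin to $\braket{\sigma_i^y}=-z_i$. The subsequent evolution under $\Gamma H_x$ equals that under Eq.~\eqref{eq:ref} up to local rotations about the $z$ axis, which commute with both baths considered below. Hence, if $B(t)$ is unrestricted, the fidelity of the reference protocol can be approached on every graph with generic weights.

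\section{Dissipative dynamics}
\label{sec:dissipative}

As in Ref.~\cite{salatino}, the state obeys the Lindblad equation
\begin{equation}\label{eq:lindblad}
\dot\rho=-i[H(t),\rho]+\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big),
\end{equation}
with an independent bath on each spin.

\subsection{Dephasing}
\label{subsec:dephasing}

We first take $L_i=\sqrt\gamma\,\sigma_i^z$ and set $\eps=\gamma/\Gamma$. For $a>0$, define
\begin{equation}\label{eq:M}
w(a)=\frac2\eps\sinh a\,\cosh^{k-1}a,\qquad
M(a)=\Big[\frac12+\frac{k-1}{4}\,\eps e^{ka}\Big]\int_0^a\frac{w(u)^2}{1+w(u)^2}\,du .
\end{equation}
Let $\kappa_d(a)$ be the total probability of the $d$ most likely outcomes of $N$ independent bits, each equal to one with probability $p=(1-e^{-a})/2$.

\medskip\noindent\textbf{Result 1.} \textit{For every $(k,\Gamma)$-protocol, duration and $a>0$, the probability that the final measurement falls in a given set $\mathcal A$ of $d$ configurations satisfies}
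\begin{equation}\label{eq:main}
P(\mathcal A)\le e^{NM(a)}\,\kappa_d(a).
\end{equation}
\textit{Moreover, for $\eps\le(2k)^{-3}$ and every $N$ and $z$,}
\begin{equation}\label{eq:sharp}
\frac\pi8\,\eps-\frac12\,\eps^{4/3}\le-\frac1N\ln F_\text{opt}\le\frac\pi8\,\eps .
\end{equation}

The proof is in Appendix~\ref{app:deph}. Physically, each spin must travel from the equator of the Bloch sphere to a pole, and it is exposed to the bath on the way. This is easy to quantify at first order in $N\eps$. The difficulty lies in the regime $N\eps\gg1$, where errors are frequent and might be made to cancel each other. Eq.~\eqref{eq:sharp} shows that such cancellations cannot change the leading term.

The decay with $N$ is exponential at any noise strength. Indeed, Eq.~\eqref{eq:main} gives $-N^{-1}\ln F\ge-\ln(1-p)-M(a)$, which is positive for small $a$ because $M(a)=\mathcal O(a^3)$. For $\eps\to\infty$, $M(a)\to0$ at each fixed $a$, and the optimal exponent tends to $\ln2$, that of a random guess.

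Eq.~\eqref{eq:main} also limits approximate solutions. For fixed $k$ and sufficiently small $\eps$, we show in Appendix~\ref{app:deph} that
\begin{equation}\label{eq:defects}
P\big(\text{at most $\eps N/10$ spins differ from $z$}\big)\le e^{-\eps N/70}.
\end{equation}
The reference protocol leaves a mean fraction $\simeq\pi\eps/8$ of wrong spins. The smallest achievable density of defects in a large system is therefore of order $\gamma/\Gamma$.

For the single-pair catalyst of NS-DQA, the lower bound in Eq.~\eqref{eq:sharp} holds with $k=\Gamma=1$ and $N$ replaced by $N-2$, however large $j_{xx}$ is. Note also that Ref.~\cite{salatino} uses $\gamma=1/(1400N)$. With this choice, Eq.~\eqref{eq:sharp} gives an infidelity floor tending to $\pi/11200\simeq2.8\times10^{-4}$. At a fixed hardware rate $\gamma$, the same floor grows with $N$ until the fidelity vanishes.

NS-DQA and SQS face a further limit, because they begin with a slow sweep.

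\medskip\noindent\textbf{Result 2.} \textit{Let $H(0)=H_x$. Suppose that, for $0\le t\le T/(40g)$, $H(t)$ is a continuously differentiable sum of one- and two-spin terms. Suppose also that the norms of the terms touching any given spin add up to at most $g$ for $H$, and to at most $g/T$ for $\dot H$. Then, at all later times and whatever Hamiltonian is applied afterwards,}
\begin{equation}\label{eq:slow}
F\le\exp\Big[-\frac{N\min(\gamma T,1)}{320\,g}\Big].
\end{equation}

The proof is in Appendix~\ref{app:slow}. The hypotheses hold for QA, for NS-DQA, and for SQS with $t_\text{q}\ge T/(40g)$. For the instances of Ref.~\cite{salatino}, one can take $g=|j_{xx}|+\mathcal O(1)$. The constant in Eq.~\eqref{eq:slow} is crude, but the scaling shows that the deterioration with $T$ seen in that work persists at all sizes. Errors made during the first sweep cannot be repaired by any later quench.

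\subsection{Gain-and-loss bath}
\label{subsec:gain}

We now take $L_i^\uparrow=\sqrt{\gamma_\uparrow}\,\sigma_i^+$ and $L_i^\downarrow=\sqrt{\gamma_\downarrow}\,\sigma_i^-$, with $\gamma_\uparrow/\gamma_\downarrow=e^{-\beta}$ and $0\le\beta<\infty$. We define
\begin{equation}
\gamma_1=\gamma_\uparrow+\gamma_\downarrow,\qquad b=\frac{\gamma_\downarrow-\gamma_\uparrow}{\gamma_1}=\tanh\frac\beta2,\qquad \eps_1=\frac{\gamma_1}\Gamma .
\end{equation}
This bath can remove entropy, so a long protocol might use it as a refrigerator~\cite{benor}. At weak noise, this does not improve the leading exponent.

\medskip\noindent\textbf{Result 3.} \textit{Let $c=3\pi/32+b\bar z/4$. For $\eps_1^{1/3}\le(1-b^2)/(10k)$ and every $N$ and $z$,}
\begin{equation}\label{eq:gl}
c\,\eps_1-4\,\eps_1^{4/3}\le-\frac1N\ln F_\text{opt}\le c\,\eps_1+\mathcal O(\eps_1^2),
\end{equation}
\textit{where the implied constant is absolute.}

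\medskip
Since $3\pi/32>1/4$, $c$ is always positive. The solution enters only through $\bar z$, because spins that must end up pointing down are helped by the bath. For the instances of Ref.~\cite{salatino}, $c\to3\pi/32$ as $N$ grows. A finite temperature is essential, since at $b=1$ the all-down state is reached by waiting.

A complementary bound holds at any noise strength and needs no assumption on the controls.

\medskip\noindent\textbf{Result 4.} \textit{Let $r=\gamma_1(1-b^2)/2$ and $s_\infty=(1-b^2)^2/[2(1+b^2)^2]$. For every Hamiltonian and initial state,}
\begin{equation}\label{eq:anyH}
F\le\sqrt{\Tr\rho(T)^2}\le\exp\Big[-\frac{Ns_\infty}2\Big(1-e^{-\sqrt{rT/s_\infty}}\Big)^2\Big].
\end{equation}

Worst-case purity bounds were previously obtained for circuits whose noise contains a depolarizing component~\cite{mele}. As an example of Eq.~\eqref{eq:anyH}, the hot bath of Ref.~\cite{salatino} has $\beta=0.1$ and $\gamma_1\simeq20/(1400N)$. For $N=11$ and $T=3000$, no Hamiltonian can then give a fidelity above $0.14$. Results 3 and 4 are proved in Appendix~\ref{app:gain}.

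\section{Conclusions}
\label{sec:conclusions}

In this paper, we determined the best fidelity that diabatic annealing can reach under weak local dephasing or gain and loss. In both cases, it decays exponentially with $N$, at a rate fixed by the ratio between the noise and the spin-flip amplitude. To leading order, longer runs and stronger diagonal couplings cannot lower this rate, and few-body catalysts can do so only by increasing $\Gamma$. The loss observed in Ref.~\cite{salatino} thus has a part common to all protocols, given by Results 1 and 3, and a part tied to their duration, bounded in Results 2 and 4.

These statements concern the raw output of the annealer. They are not hardness results, since classical postprocessing can remove a small density of defects on easy instances. They also assume Eq.~\eqref{eq:lindblad}, and do not cover measurements with feedback, resets, or baths that resolve the energy levels of $H(t)$.

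We have not determined the exact optimum at intermediate noise strength, nor the optimal constant in Eq.~\eqref{eq:defects}. Another open question is how closely the limits can be approached with bounded couplings and without prior knowledge of the solution.

\appendix

\section{Bounds under dephasing}
\label{app:deph}

We apply an artificial dephasing to the state and gradually remove it as the physical noise acts. Following a norm while a smoothing parameter varies is an idea from the theory of hypercontractivity~\cite{gross}.

\subsection{Smoothed dynamics}

Let $\mathcal Z_iW=\sigma_i^zW\sigma_i^z$ and $\Lambda_\alpha=\prod_i\exp[\alpha(\mathcal Z_i-1)/2]$. For $\alpha\ge0$, this is a dephasing channel and leaves the diagonal entries unchanged. Define $\alpha(t)$ by
\begin{equation}\label{eq:alpha}
\alpha(0)=a,\qquad\dot\alpha=-\gamma\,[1+w(\alpha)^2]
\end{equation}
until it reaches zero, and set $\alpha=0$ afterwards. We study $W(t)=\Lambda_{\alpha(t)}\rho(t)\ge0$.

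Write $\mathcal C_hW=-i[h,W]$. The map $\mathcal C_D$ commutes with all the $\mathcal Z_i$. The map $\mathcal C_{h_Q}$ anticommutes with $\mathcal Z_i$ for $i\in Q$ and commutes with the others, so that $\Lambda_\alpha\mathcal C_{h_Q}\Lambda_\alpha^{-1}=\prod_{i\in Q}e^{\alpha\mathcal Z_i}\,\mathcal C_{h_Q}$. While $\alpha>0$, we therefore have
\begin{equation}\label{eq:Wdot}
\dot W=\frac\gamma2(1-w^2)\sum_i(\mathcal Z_i-1)W+\mathcal C_DW+\sum_Q\prod_{i\in Q}(\cosh\alpha+\sinh\alpha\,\mathcal Z_i)\,\mathcal C_{h_Q}W ,
\end{equation}
where $w=w(\alpha)$.

\subsection{Largest eigenvalues}

Let $K(t)$ be the sum of the $d$ largest eigenvalues of $W(t)$. By Ky Fan's principle~\cite{bhatia}, it is the maximum of $\Tr OW$ over $0\le O\le1$ with $\Tr O\le d$. Thus $P(\mathcal A)\le K(T)$. Also $K(0)=\kappa_d(a)$, because $W(0)=\bigotimes_i(1+e^{-a}\sigma_i^x)/2$.

The function $K$ is Lipschitz. At almost every time, $\dot K=\Tr\Pi\dot W$, where $\Pi$ projects onto $d$ leading eigenvectors. This holds because $\Tr\Pi W(t')\le K(t')$, with equality at $t'=t$. Introduce the form
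\begin{equation}
\mathcal B(U,U')=\operatorname{Re}\Tr(\Pi\,UWU'^\dagger),
\end{equation}
which is symmetric and positive semidefinite. Ky Fan's principle applied to $O=U^\dagger\Pi U/\|U\|^2$ gives $\mathcal B(U,U)\le\|U\|^2K$. By the Cauchy-Schwarz inequality, $|\mathcal B(U,U')|\le\|U\|\,\|U'\|K$.

We expand the product in Eq.~\eqref{eq:Wdot} over subsets $Q'\subseteq Q$. Plain commutators do not contribute to $\dot K$, since $[\Pi,W]=0$. With $\sigma_{Q'}^z=\prod_{i\in Q'}\sigma_i^z$, the remaining terms are
\begin{equation}\label{eq:terms}
\Tr\Big(\Pi\prod_{i\in Q'}\mathcal Z_i\,\mathcal C_{h_Q}W\Big)=2\,\mathcal B(-i\sigma_{Q'}^zh_Q,\sigma_{Q'}^z).
\end{equation}

Consider first $|Q'|\ge2$. For $q=|Q|\le k$, the coefficients of these terms sum to
\begin{equation}
\sum_{j\ge2}\binom qj\sinh^j\!\alpha\,\cosh^{q-j}\!\alpha\le\binom q2e^{(q-2)\alpha}\sinh^2\alpha\le\frac{q(k-1)}2\,e^{ka}\sinh^2\alpha .
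\end{equation}
Each term in Eq.~\eqref{eq:terms} is at most $2\|h_Q\|K$. Using $\sum_Q|Q|\,\|h_Q\|\le N\Gamma$ and $\sinh\alpha\le\eps w/2$, their total contribution is at most $NK\gamma w^2(k-1)\eps e^{ka}/4$.

The terms with $Q'=\{i\}$ add up to $\gamma w\,\mathcal B(V_i,\sigma_i^z)$, where
\begin{equation}
V_i=-\frac i\Gamma\,\sigma_i^z\sum_{Q\ni i}(\cosh\alpha)^{|Q|-k}\,h_Q .
\end{equation}
This operator is Hermitian, anticommutes with $\sigma_i^z$, and has norm at most one. Combining it with the first term of Eq.~\eqref{eq:Wdot}, site $i$ contributes $\frac\gamma2[J_i-(1-w^2)K]$, with
\begin{equation}
J_i=(1-w^2)\,\mathcal B(\sigma_i^z,\sigma_i^z)+2w\,\mathcal B(V_i,\sigma_i^z).
\end{equation}
Setting $U=\sigma_i^z+wV_i$ and $U'=w\sigma_i^z-V_i$, a direct expansion gives
\begin{equation}
(1+w^2)J_i=\mathcal B(U,U)-w^2\mathcal B(U',U').
\end{equation}
Since $U^2=1+w^2V_i^2\le1+w^2$, we obtain $J_i\le K$. Site $i$ thus contributes at most $\gamma w^2K/2$, and altogether
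\begin{equation}
\frac{d}{dt}\ln K\le N\gamma w^2\Big[\frac12+\frac{k-1}4\,\eps e^{ka}\Big].
\end{equation}
Once $\alpha=0$, we have $\dot K=\gamma\sum_i[\mathcal B(\sigma_i^z,\sigma_i^z)-K]\le0$. Integrating with the help of Eq.~\eqref{eq:alpha} gives $K(T)\le e^{NM(a)}K(0)$ for every $T$, which proves Eq.~\eqref{eq:main}.

For NS-DQA, we omit the two catalyst spins from $\Lambda_\alpha$. All terms flipping those spins then commute with $\Lambda_\alpha$ and drop out, and their dephasing can only decrease $K$. For $d=1$, this gives the same bound with $N-2$ spins.

\subsection{Weak noise}

For $0\le u\le a$, the bounds $\sinh u\le u\cosh u$ and $\cosh u\le e^{u^2/2}$ give $w(u)\le2ue^{ka^2/2}/\eps$. Therefore
\begin{equation}\label{eq:Mbound}
M(a)\le\frac a2-\frac\eps4\,e^{-ka^2/2}\arctan\frac{2a}\eps+\frac{k-1}4\,\eps ae^{ka}.
\end{equation}
For $d=1$, we have $\kappa_1^{1/N}=e^{-a/2}\cosh(a/2)\le e^{-a/2+a^2/8}$. Choosing $a=\eps^{2/3}$ and using $\arctan x\ge\pi/2-1/x$, we find
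\begin{equation}
-\frac{\ln F}N\ge\frac\pi8\eps-\eps^{4/3}\Big[\frac14+\frac{\pi k\eps}{16}+\frac{k-1}4\,\eps^{1/3}e^{ka}\Big].
\end{equation}
For $\eps\le(2k)^{-3}$, the bracket is at most $1/4+\pi/128+e^{1/4}/8<1/2$. This is the lower bound in Eq.~\eqref{eq:sharp}.

For the upper bound, we use Eq.~\eqref{eq:ref}. The spins are independent, and $y=z_i\braket{\sigma_i^z}$ obeys $\ddot y+2\gamma\dot y+4\Gamma^2y=0$, with $y(0)=0$ and $\dot y(0)=2\Gamma$. Writing $\eps=2\cos\varphi$, its first maximum is $y_*=\exp[-\eps\varphi/(2\sin\varphi)]\ge e^{-\pi\eps/4}$. Stopping there gives $F^{1/N}=(1+y_*)/2\ge\sqrt{y_*}\ge e^{-\pi\eps/8}$.

Finally, let $\mathcal A$ be the Hamming ball of radius $\eps N/10$ around $z$, and choose $a=\eps$. Then $\kappa_d$ is the probability that a binomial variable with parameters $N$ and $p=\eps/2+\mathcal O(\eps^2)$ is at most $\eps N/10$. Chernoff's bound gives
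\begin{equation}
-\frac{\ln\kappa_d}N\ge\eps\Big(\frac12-\frac{1+\ln5}{10}\Big)-\mathcal O(\eps^2).
\end{equation}
By Eq.~\eqref{eq:Mbound}, $M(\eps)\le\eps(\frac12-\frac14\arctan2)+\mathcal O(k\eps^2)$. Since $\frac14\arctan2-\frac1{10}(1+\ln5)>0.0158>1/70$, Eq.~\eqref{eq:defects} follows.

\section{Slow sweeps}
\label{app:slow}

Let $S=-\ln\Tr\rho^2$ and $\tilde\rho=\rho^2/\Tr\rho^2$. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, dephasing gives
\begin{equation}\label{eq:Sdot}
\dot S=\gamma\sum_i\frac{\|[\sigma_i^z,\rho]\|_2^2}{\|\rho\|_2^2}\in[0,2\gamma N]
\end{equation}
for any Hamiltonian. Set $\xi_i=\Tr\tilde\rho\,\sigma_i^x$. The identity $2i\Tr\rho^2\sigma_i^x=\Tr(\sigma_i^y\{[\sigma_i^z,\rho],\rho\})$ implies $|\xi_i|\le\|[\sigma_i^z,\rho]\|_2/\|\rho\|_2$. Hence $\dot S\ge\gamma\sum_i\xi_i^2$, and it suffices to show that the $\xi_i$ remain large for a while.

We use a standard commutator estimate~\cite{arad}. If $O$ acts on at most two spins, each commutator with a term of $H$ enlarges its support by at most one spin. The $n$-fold nested commutator with $H$ therefore has norm at most $(2g)^n(n+1)!\,\|O\|$. For $\theta=1/(4g)$ and $|u|\le\theta/2$, it follows that
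\begin{equation}
\|e^{uH}Oe^{-uH}\|\le(1-2g|u|)^{-2}\|O\|\le2\|O\| .
\end{equation}
Applying this to $\sigma_i^z$ and to the terms of $\dot H$, we obtain the operator inequalities
\begin{equation}
\sigma_i^ze^{\theta H}\sigma_i^z\le4e^{\theta H},\qquad
\partial_te^{\theta H}=e^{\theta H/2}\Big[\int_{-\theta/2}^{\theta/2}e^{uH}\dot He^{-uH}du\Big]e^{\theta H/2}\le\frac N{2T}\,e^{\theta H}.
\end{equation}
The initial energy is $-N$, so Eq.~\eqref{eq:lindblad} yields
\begin{equation}
\ln\Tr\rho\,e^{\theta H}\le N\Big(-\theta+\frac t{2T}+3\gamma t\Big).
\end{equation}
Since $\|\rho\|\le e^{-S/2}$, we have $\tilde\rho\le e^{S/2}\rho$. Jensen's inequality then gives $\theta\Tr\tilde\rho H\le S/2+\ln\Tr\rho\,e^{\theta H}$. Using $\|H-H_x\|\le Ngt/T$ and $S\le2\gamma Nt$, we find
\begin{equation}
\frac1N\sum_i\xi_i\ge1-g\Big(\frac{3t}T+16\gamma t\Big).
\end{equation}
The right-hand side exceeds $1/2$ up to $t_1=\min(T,1/\gamma)/(40g)$. Thus $\dot S\ge\gamma N/4$ on $[0,t_1]$. Since $S$ never decreases and $F\le e^{-S/2}$, Eq.~\eqref{eq:slow} follows.

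\section{Bounds under gain and loss}
\label{app:gain}

Throughout this Appendix we set $\Gamma=1$ and write $\eps$ for $\eps_1=\gamma_1$. We denote the dissipator on site $i$ by $\mathcal D_i$ and define, for $|y|\le1$,
\begin{equation}
\ell_i(y)=\frac\eps4\,(1+y^2+2bz_iy).
\end{equation}
This function is $\eps$-Lipschitz and lies between $\eps(1-b^2)/4$ and $\eps$.

\subsection{Reference protocol}

To first order in the noise, the infidelity of one spin is the time integral of $\sum_\mu(\braket{L_\mu^\dagger L_\mu}-|\braket{L_\mu}|^2)$ along its unitary trajectory. For a pure spin with $z_i\braket{\sigma_i^z}=y$, the integrand equals $\ell_i(y)$. With $y=\sin2t$ and $0\le t\le\pi/4$, the integral is
\begin{equation}\label{eq:ci}
\int_0^1\frac{\ell_i(y)\,dy}{2\sqrt{1-y^2}}=\eps\Big(\frac{3\pi}{32}+\frac{bz_i}4\Big).
\end{equation}
The remainder of the single-spin Dyson series is $\mathcal O(\eps^2)$, uniformly in $b$. Multiplying the single-spin fidelities proves the upper bound in Eq.~\eqref{eq:gl}.

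\subsection{Pauli weights}

Let $W\ge0$ be nonzero. Set $\tilde W=W^2/\Tr W^2$, $m_i=z_i\Tr\tilde W\sigma_i^z$, and $S=-\ln[\Tr W^2/(\Tr W)^2]$. As in the theory of quantum weight enumerators~\cite{rains}, we give each Pauli string $\mathcal P$ the probability $(\Tr\mathcal PW)^2/(2^N\Tr W^2)$. Let $\nu_i^0$ and $\nu_i^z$ be the probabilities that its $i$th factor is the identity and $\sigma^z$, respectively.

Expand $W=W_0+\sum_{\mu=x,y,z}\sigma_i^\mu W_\mu$, where the coefficients act on the other spins. The dissipator damps $W_x$ and $W_y$ at rate $\eps/2$, and changes $W_z$ at rate $-\eps(W_z+bW_0)$. Moreover, $\Tr\sigma_i^zW^2=2\Tr W_0W_z$, with traces over all $N$ spins. Hence
\begin{equation}\label{eq:local}
\frac{\Tr W\mathcal D_i(W)}{\Tr W^2}=-\frac\eps2\big(1-\nu_i^0+\nu_i^z+bz_im_i\big),\qquad m_i^2\le4\nu_i^0\nu_i^z ,
\end{equation}
where the second relation is the Cauchy-Schwarz inequality.

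The probability that $\mathcal P$ is the identity on a set $Q$ equals $2^{-|Q|}\Tr[(\Tr_QW)^2]/\Tr W^2$, which is at most $2^{-|Q|}e^S$. Let $\chi_i$ be the indicator of the identity on site $i$, and let $\lambda_i\ge0$. Expanding the product below, whose coefficients are nonnegative, we obtain
\begin{equation}
\mathbb E\prod_i\big[1+(e^{\lambda_i}-1)\chi_i\big]\le e^S\prod_i\frac{1+e^{\lambda_i}}2\le\exp\Big[S+\sum_i\Big(\frac{\lambda_i}2+\frac{\lambda_i^2}8\Big)\Big].
\end{equation}
The left-hand side is $\mathbb E\exp(\sum_i\lambda_i\chi_i)$. Applying Jensen's inequality with $\lambda_i=\lambda f_i$ and optimizing over $\lambda$ gives, for any $f_i\ge0$,
\begin{equation}\label{eq:weights}
\sum_if_i\Big(\nu_i^0-\frac12\Big)\le\Big(\frac S2\sum_if_i^2\Big)^{1/2}.
\end{equation}

To prove Result 4, take $W=\rho$ and $s=S/N$. The Hamiltonian does not change $S$. Eq.~\eqref{eq:local} gives $\nu_i^z+bz_im_i\ge-b^2\nu_i^0$, and Eq.~\eqref{eq:weights} with $f_i=1$ then yields
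\begin{equation}
\dot s\ge\eps\Big[1-(1+b^2)\Big(\frac12+\sqrt{\frac s2}\Big)\Big]=r\Big(1-\sqrt{s/s_\infty}\Big).
\end{equation}
The function $s_\infty(1-e^{-u})^2$, with $u=\sqrt{rt/s_\infty}$, vanishes at $t=0$. Its time derivative is $re^{-u}(1-e^{-u})/u\le re^{-u}$, so it satisfies the reverse inequality. The right-hand side above decreases with $s$, and comparison proves Eq.~\eqref{eq:anyH}.

For Result 3, we use instead $\nu_i^z\ge m_i^2(1-\nu_i^0)$, which follows from Eq.~\eqref{eq:local} and $4\nu(1-\nu)\le1$. Eq.~\eqref{eq:weights} with $f_i=1+m_i^2\le2$ then gives
\begin{equation}\label{eq:dissbound}
\sum_i\frac{\Tr W\mathcal D_i(W)}{\Tr W^2}\le-\sum_i\ell_i(m_i)+\eps\sqrt{NS/2}.
\end{equation}

\subsection{Tilted purity}

For $\theta\in\mathbb R^N$, let $G=\exp(\frac12\sum_i\theta_iz_i\sigma_i^z)$ and $W=G\rho(t)G$. Define
\begin{equation}
\Phi(t,\theta)=\frac12\ln\Tr W^2=\frac12\ln\sum_{\zeta,\zeta'\in\{\pm1\}^N}|\rho_{\zeta\zeta'}|^2\exp\Big[\sum_i\theta_iz_i(\zeta_i+\zeta_i')\Big].
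\end{equation}
This function is smooth and convex in $\theta$, with $\partial\Phi/\partial\theta_i=m_i\in[-1,1]$. It also satisfies
\begin{equation}\label{eq:ends}
\Phi(0,\theta)=\sum_i\ln\cosh\theta_i\le\frac{|\theta|^2}2,\qquad\Phi(T,\theta)\ge\ln F+\sum_i\theta_i .
\end{equation}

We now bound $\partial_t\Phi=\Tr(W\partial_tW)/\Tr W^2$ for $0\le\theta_i\le\Theta$, where $\Theta=\eps^{2/3}$. With $Y_Q=\sum_{i\in Q}\theta_iz_i\sigma_i^z$, we have $G^{\pm1}h_QG^{\mp1}=e^{\pm Y_Q}h_Q$. The Hamiltonian therefore contributes $-2i\sum_Q\Tr[\tilde W\sinh(Y_Q)h_Q]$.

The part linear in $Y_Q$ is $2\sum_i\theta_i\Tr\tilde WV_i$, where now $V_i=-iz_i\sigma_i^z\sum_{Q\ni i}h_Q$. Again $V_i$ is Hermitian, has norm at most one, and anticommutes with $\sigma_i^z$. Every combination $\sigma_i^z\cos\varphi+V_i\sin\varphi$ thus has norm at most one, which implies $|\Tr\tilde WV_i|\le\sqrt{1-m_i^2}$. Since $k\Theta\le1$, we also have $\|\sinh Y_Q-Y_Q\|\le(|Q|\Theta)^3/5$, and the remainder is at most $\frac25Nk^2\Theta^3$.

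In the dissipator, the tilt only multiplies the two jump terms by $e^{\pm2\theta_i}$. Because $0\le\Tr(W\sigma_i^\pm W\sigma_i^\mp)\le\Tr W^2$, this adds at most $\eps(e^{2\Theta}-1)$ per site to Eq.~\eqref{eq:dissbound}. In total,
\begin{equation}\label{eq:HJ}
\partial_t\Phi\le\sum_i\Big[2\theta_i\sqrt{1-m_i^2}-\ell_i(m_i)\Big]+N\Big[\frac25k^2\Theta^3+\eps(e^{2\Theta}-1)\Big]+\eps\sqrt{NS/2}.
\end{equation}

\subsection{Comparison with independent spins}

Eq.~\eqref{eq:HJ} is a Hamilton-Jacobi inequality. We integrate it by differentiating at a maximum, as in the comparison principle for such equations~\cite{crandall}.

Let $\delta=\frac52\eps^{4/3}$. The hypothesis of Result 3 ensures $\delta\le\ell_i$. For real $y$, let $\hat y$ be the nearest point of $[-1,1]$, and define
\begin{equation}
v_i(y)=\frac{\ell_i(\hat y)-\delta}{2\sqrt{1-\hat y^2+2\Theta}},\qquad E_i(y)=\int_y^1v_i(u)\,du .
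\end{equation}
Then $0\le v_i\le\eps/(2\sqrt{2\Theta})\le\Theta$. Consider
\begin{equation}
R(t)=\max_{y\in\mathbb R^N}\,\min_{\theta\in\mathbb R^N}\Big[\Phi(t,\theta)+\frac{|\theta|^2}2-\theta\cdot y-\sum_iE_i(y_i)\Big].
\end{equation}
By strong convexity, the inner minimizer is unique, satisfies $y=m+\theta$, and depends differentiably on $y$. Since $\Phi$ and $E_i$ grow at most linearly, the inner minimum tends to $-\infty$ as $|y|\to\infty$, and the maximum is attained. Stationarity in $y$ gives, at any maximizer,
\begin{equation}\label{eq:stat}
\theta_i=v_i(y_i)\in[0,\Theta],\qquad y_i=m_i+\theta_i .
\end{equation}
The maximizers thus lie in a fixed compact set, and $R$ is Lipschitz on $[0,T]$. By the envelope theorem, $\dot R=\partial_t\Phi(t,\theta)$ almost everywhere, with $\theta$ as in Eq.~\eqref{eq:stat}.

At $t=0$, Eq.~\eqref{eq:ends} bounds the inner minimum by $-|y|^2/4-\sum_iE_i(y_i)$. Since $E_i$ is $\Theta$-Lipschitz,
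\begin{equation}
R(0)\le R_0\equiv N\Theta^2-\sum_iE_i(0).
\end{equation}
At $t=T$, the choice $y=(1,\dots,1)$ in Eq.~\eqref{eq:ends} gives $R(T)\ge\ln F$.

We claim that $R$ never exceeds $R_0$. Suppose that $R(t)\ge R_0$. Eq.~\eqref{eq:stat} gives $\theta\cdot y\ge|\theta|^2-N\Theta$ and $E_i(y_i)\ge-\Theta^2$, while $E_i(0)\le\Theta$. Hence
\begin{equation}
\Phi=R-\frac{|\theta|^2}2+\theta\cdot y+\sum_iE_i(y_i)\ge-2N\Theta .
\end{equation}
As $\Tr W\le e^{N\Theta}$, it follows that $S\le6N\Theta$. Furthermore, $|\hat y_i-m_i|\le\Theta$, so that $1-m_i^2\le1-\hat y_i^2+2\Theta$ and
\begin{equation}
2\theta_i\sqrt{1-m_i^2}-\ell_i(m_i)\le\ell_i(\hat y_i)-\delta-\ell_i(m_i)\le\eps\Theta-\delta .
\end{equation}
Inserting these estimates into Eq.~\eqref{eq:HJ} and using $\eps^{1/3}\le1/(10k)$, we obtain
\begin{equation}
\frac{\dot R}N\le\eps\Theta-\delta+\frac25k^2\Theta^3+\eps(e^{2\Theta}-1)+\eps\sqrt{3\Theta}\le\eps^{4/3}\big(0.1-2.5+0.004+0.21+1.74\big)<0 .
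\end{equation}
This proves the claim, and therefore $\ln F\le R_0$ for every $T$.

It remains to estimate $R_0$. We have
\begin{equation}
\int_0^1\Big[\frac1{\sqrt{1-y^2}}-\frac1{\sqrt{1-y^2+2\Theta}}\Big]dy=\arctan\sqrt{2\Theta}\le\sqrt{2\Theta},
\end{equation}
so $E_i(0)$ falls short of the integral in Eq.~\eqref{eq:ci} by at most $\eps\sqrt{\Theta/2}+\pi\delta/4$. Consequently,
\begin{equation}
-\frac{\ln F}N\ge c\,\eps-\Big(1+\frac1{\sqrt2}+\frac{5\pi}8\Big)\eps^{4/3}\ge c\,\eps-4\,\eps^{4/3},
\end{equation}
which completes the proof of Result 3.

\begin{thebibliography}{99}
\bibitem{kadowaki} T. Kadowaki and H. Nishimori, Phys. Rev. E \textbf{58}, 5355 (1998).
\bibitem{albash} T. Albash and D. A. Lidar, Rev. Mod. Phys. \textbf{90}, 015002 (2018).
\bibitem{crosson} E. J. Crosson and D. A. Lidar, Nat. Rev. Phys. \textbf{3}, 466 (2021).
\bibitem{feinstein} N. Feinstein, I. Shalashilin, S. Bose, and P. A. Warburton, \textit{Robustness of diabatic enhancement in quantum annealing}, arXiv:2402.13811.
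\bibitem{lukin} A. Lukin \textit{et al.}, \textit{Quantum quench dynamics as a shortcut to adiabaticity}, arXiv:2405.21019.
\bibitem{salatino} G. Salatino, M. Matzler, A. Scocco, P. Lucignano, and G. Passarelli, \textit{Noise effects on diabatic quantum annealing protocols}, arXiv:2502.07588.
\bibitem{werner} M. Werner, M. Jonsson, A. Garc\'ia-S\'aez, A. Riera, and T. Albash, \textit{Leveraging Landau-Zener-St\"uckelberg interference for accelerating diabatic quantum annealing}, arXiv:2606.09706.
\bibitem{keck} M. Keck, S. Montangero, G. E. Santoro, R. Fazio, and D. Rossini, \textit{Dissipation in adiabatic quantum computers: Lessons from an exactly solvable model}, arXiv:1704.03183.
\bibitem{arceci} L. Arceci, S. Barbarino, D. Rossini, and G. E. Santoro, \textit{On the optimal working point in dissipative quantum annealing}, arXiv:1804.04251.
\bibitem{franca} D. Stilck Fran\c{c}a and R. Garc\'ia-Patr\'on, Nat. Phys. \textbf{17}, 1221 (2021).
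\bibitem{depalma} G. De Palma, M. Marvian, C. Rouz\'e, and D. Stilck Fran\c{c}a, PRX Quantum \textbf{4}, 010309 (2023).
\bibitem{benor} M. Ben-Or, D. Gottesman, and A. Hassidim, \textit{Quantum refrigerator}, arXiv:1301.1995.
\bibitem{kobayashi} K. Kobayashi and N. Yamamoto, \textit{Control limit on quantum state preparation under decoherence}, arXiv:1905.12250.
\bibitem{pintos} L. P. Garc\'ia-Pintos, L. T. Brady, J. Bringewatt, and Y.-K. Liu, Phys. Rev. Lett. \textbf{130}, 140601 (2023).
\bibitem{larsen} J. B. Larsen, T. Albash, A. B. Magann, and C. Arenz, \textit{Trajectory-independent speed limits for controlled open quantum systems}, arXiv:2603.13090.
\bibitem{lloyd} S. Lloyd, \textit{Quantum approximate optimization is computationally universal}, arXiv:1812.11075.
\bibitem{mele} A. A. Mele \textit{et al.}, \textit{Noise-induced shallow circuits and absence of barren plateaus}, arXiv:2403.13927.
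\bibitem{gross} L. Gross, Am. J. Math. \textbf{97}, 1061 (1975).
\bibitem{bhatia} R. Bhatia, \textit{Matrix Analysis} (Springer, New York, 1997).
\bibitem{arad} I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{44}, 1388 (1998).
\bibitem{crandall} M. G. Crandall and P.-L. Lions, Trans. Am. Math. Soc. \textbf{277}, 1 (1983).
\end{thebibliography}

\end{document}
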